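\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf Proof of a conjecture of Fisk on

Toeplitz minors of real-rooted polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Br\"and\'en showed that a polynomial $\sum a_kz^k$ with only real negative zeros keeps this property when each coefficient $a_k$ is replaced by $a_k^2-a_{k-1}a_{k+1}$. Fisk conjectured that the same is true when $a_k$ is replaced by the Toeplitz minor $\det[a_{k+j-i}]_{i,j=1}^r$ of any fixed order $r$. We prove this conjecture for all $r$. We also show that the zeros remain real if the $k$-th minor is multiplied by $(k+1)!\,(k+2)!\cdots(k+r-1)!$, and we determine all nonnegative weights with this property.
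\end{abstract}

\section{Introduction}

Stanley, McNamara and Sagan \cite{MS}, and Fisk \cite{Fis} independently conjectured that the transformation $a_k\mapsto a_k^2-a_{k-1}a_{k+1}$ of the coefficients preserves the class of polynomials with only real negative zeros. Br\"and\'en \cite{Bra} proved this, and deduced that the rows of Pascal's triangle are infinitely log-concave. The new coefficients are $2\times 2$ minors of a Toeplitz matrix, and Fisk \cite{Fis} conjectured that minors of any fixed order behave in the same way. In this paper, we establish Fisk's conjecture for every order, in a stronger form which is best possible.

Let $\PP$ be the set of polynomials with nonnegative coefficients and only real zeros, together with the zero polynomial. This set is closed under limits of bounded degree. Several classical theorems describe operations on coefficients that preserve $\PP$. A sequence $(\lambda_k)_{k\geq0}$ of nonnegative numbers is called a multiplier sequence if $\sum \lambda_ka_kz^k\in\PP$ whenever $\sum a_kz^k\in\PP$. By a theorem of Laguerre,
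\begin{equation}\label{laguerre}
\bigl(1/(k+j)!\bigr)_{k\geq 0}\ \text{ is a multiplier sequence for every integer } j\geq 0.
\end{equation}
The composition theorem of Schur states that
\begin{equation}\label{schur}
\sum_k a_kz^k\in\PP\ \text{ and }\ \sum_k b_kz^k\in\PP\quad\Longrightarrow\quad \sum_k k!\,a_kb_kz^k\in\PP.
\end{equation}
See the survey \cite{CC} for these results, and for the classification of multiplier sequences by P\'olya and Schur.

For a polynomial $f(z)=a_0+a_1z+\cdots+a_nz^n$ and a positive integer $r$, set
\[
D_{r,k}(f)=\det\left[a_{k+j-i}\right]_{i,j=1}^{r},
\]
where $a_k=0$ for $k<0$ and for $k>n$. Thus $D_{1,k}(f)=a_k$ and $D_{2,k}(f)=a_k^2-a_{k-1}a_{k+1}$. For example, if $f(z)=(1+z)^2(1+2z)=1+4z+5z^2+2z^3$, then
\[
\sum_k D_{3,k}(f)\,t^k=1+26t+49t^2+8t^3.
\]
This cubic alternates in sign at $t=0,-\frac1{10},-1,-6$, and so it has three negative zeros. Fisk predicted that this always happens.

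\begin{conj}[\mdseries{Fisk \cite{Fis}}]\label{conjecture}
For every positive integer $r$ and every $f\in\PP$,
\[
\sum_{k\geq 0}D_{r,k}(f)\,t^k\in\PP.
\]
\end{conj}

Br\"and\'en \cite{Bra} settled the case $r=2$ by combining a symmetric function identity involving the Catalan numbers with the Grace--Walsh--Szeg\H{o} theorem. Related quadratic transformations were studied by Grabarek \cite{Gra} and Yoshida \cite{Yos}. We are not aware of an earlier proof of Conjecture \ref{conjecture} for any $r\geq 3$.

Our main result is the following. In view of \eqref{laguerre}, it implies Conjecture \ref{conjecture}.

\begin{thm}\label{main}
For every positive integer $r$ and every $f\in\PP$,
\begin{equation}\label{mainresult}
\sum_{k\geq 0}\Bigl(\,\prod_{j=1}^{r-1}(k+j)!\Bigr)D_{r,k}(f)\,t^k\in\PP.
\end{equation}
\end{thm}

The factorials in \eqref{mainresult} are optimal, in the sense that every other admissible weight is obtained from them by a multiplier sequence.

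\begin{thm}\label{sharp}
Let $r$ be a positive integer, and let $\gamma_0,\gamma_1,\ldots$ be nonnegative numbers. Then $\sum_k\gamma_kD_{r,k}(f)\,t^k\in\PP$ for all $f\in\PP$ if and only if the numbers $\gamma_k/\prod_{j=1}^{r-1}(k+j)!$ form a multiplier sequence.
\end{thm}

Our first step resembles the method used by Guo, Zhao and Zhong \cite{GZZ} for reverse plane partitions of skew staircase shape. They expand a determinant as a signed sum over arrays of words, and cancel terms by exchanging the initial segments of two rows at a cutting position. The arrays that survive are described by a condition on consecutive rows. We apply a similar cancellation to $D_{r,k}(f)$. We then use cutting positions a second time, to show that the surviving arrays index a basis of the common kernel of certain exchange operators. Computing the projection onto this kernel replaces the condition on consecutive rows by a positive weight, which depends only on the position of the two rows and on the number of entries in which they differ. This is done in Section 2. In Section 3, we prove that adding one row with this weight preserves stability of multivariate polynomials. The proof rests on a maximum principle for hyperbolic polynomials, and Theorem \ref{main} follows by adding the rows one at a time.

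\section{Arrays and exchange operators}

In this section, we express $D_{r,k}(f)$ as a positively weighted sum over arrays. Throughout,
\[
f(z)=\prod_{i=1}^n(1+x_iz).
\]
For a subset $I$ of $[n]=\{1,2,\ldots,n\}$, write $x^I=\prod_{i\in I}x_i$, so that $a_k=\sum_{|I|=k}x^I$. We also write $(c)_d=c(c+1)\cdots(c+d-1)$.

An array with $r$ rows is a tuple $\Pi=(I_1,\ldots,I_r)$ of subsets of $[n]$, each of which is read as an increasing word. The content of $\Pi$ is the multiset of its entries, and its weight is $x^\Pi=x^{I_1}\cdots x^{I_r}$. Let $B(r,k)$ be the set of arrays with $r$ rows, all of length $k$. The goal of this section is the following formula.

\begin{thm}\label{chain}
For $r\geq1$ and $k\geq 0$,
\begin{equation}\label{chainformula}
D_{r,k}(f)=\sum_{\Pi\in B(r,k)}x^\Pi\,\prod_{j=1}^{r-1}\binom{|I_{j+1}\setminus I_j|+j}{j}^{-1}.
\end{equation}
\end{thm}

For example, let $r=3$ and $k=1$. The arrays of weight $x_1^2x_2$ are $(1,1,2)$, $(1,2,1)$ and $(2,1,1)$. They contribute $\frac13+\frac16+\frac12=1$, which is the coefficient of $x_1^2x_2$ in $a_1^3-2a_1a_2+a_3$.

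For $r=2$, formula \eqref{chainformula} is equivalent to the Catalan identity in \cite{Bra}. In general, it can also be derived from the distribution of the Verblunsky coefficients of a random unitary matrix, found by Killip and Nenciu \cite{KN}, and this is what suggested it. We give a direct proof based on three lemmas.

Let $A(r,k)$ be the set of arrays for which there is a permutation $\sigma$ of $[r]$ with
\[
|I_p|=k+\sigma_p-p\qquad(1\leq p\leq r),
\]
and put $\mathrm{sgn}(\Pi)=\mathrm{sgn}(\sigma)$. The arrays in $B(r,k)$ are those for which $\sigma$ is the identity. Expanding the determinant gives
\begin{equation}\label{signed}
D_{r,k}(f)=\sum_{\Pi\in A(r,k)}\mathrm{sgn}(\Pi)\,x^\Pi.
\end{equation}
We borrow the following terms from \cite{GZZ}. An integer $m$ with $0\leq m\leq n$ is a cutting position of rows $p$ and $p+1$ if row $p$ has exactly one more entry greater than $m$ than row $p+1$ has. An array is transposable if some pair of consecutive rows has a cutting position. At a cutting position $m$, we may exchange the initial segments of the two rows formed by the entries at most $m$. Here is an example with $r=3$, $k=2$, $p=1$ and $m=3$:
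\[
\begin{array}{cc|c}1&3&4\\ &2&\\ &2&5\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{cc|c} &2&4\\ 1&3&\\ &2&5\end{array}.
\]

The first lemma removes the signs from \eqref{signed}. For increasing words, the cancellation is that of Gessel and Viennot \cite{GV}.

\begin{lem}\label{invo}
Let $FA(r,k)$ be the set of arrays in $A(r,k)$ that are not transposable. Then $FA(r,k)$ consists of the arrays in $B(r,k)$ whose columns are weakly increasing, and
\[
D_{r,k}(f)=\sum_{\Pi\in FA(r,k)}x^\Pi.
\]
\end{lem}

\pf Given a transposable array in $A(r,k)$, take the largest $m$ that is a cutting position of some rows $p$ and $p+1$, and then take the smallest such $p$. Exchange the initial segments of these rows at $m$. The new rows have lengths $|I_{p+1}|+1$ and $|I_p|-1$, so $\sigma_p$ and $\sigma_{p+1}$ are interchanged. No entry greater than $m$ has moved, so the same pair $(m,p)$ is selected for the new array. We thus have an involution on the transposable arrays which keeps the weight and reverses the sign.

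It remains to describe the other arrays. Let $h_p(m)$ be the number of entries greater than $m$ in row $p$, minus the corresponding number in row $p+1$. We have $h_p(n)=0$ and $|h_p(m)-h_p(m-1)|\leq1$. Hence $h_p$ avoids the value $1$ if and only if $h_p(m)\leq 0$ for all $m$. The inequalities $h_p(0)\leq0$ say that $\sigma_p<\sigma_{p+1}$ for all $p$, that is, $\Pi\in B(r,k)$. For such an array, the remaining inequalities say that the columns are weakly increasing.
\qed

We next turn the exchange of entries into a linear operation. Consider the real exterior algebra on generators $\xi_{p,i}$, where $p\in[r]$ and $i\in[n]$. For an array $\Pi$, let $\xi_\Pi$ be the product of the $\xi_{p,i}$ with $i\in I_p$, ordered first by $i$ and then by $p$. We declare the $\xi_\Pi$ to be an orthonormal basis. The exchange operator
\[
E_{pq}=\sum_{i=1}^n\xi_{p,i}\,\frac{\partial}{\partial \xi_{q,i}}
\]
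is the derivation that replaces $\xi_{q,i}$ by $\xi_{p,i}$. It preserves content, its adjoint is $E_{qp}$, and
\begin{equation}\label{comm}
[E_{pq},E_{p'q'}]=\delta_{qp'}E_{pq'}-\delta_{pq'}E_{p'q}.
\end{equation}
We have $E_{pp}\,\xi_\Pi=|I_p|\,\xi_\Pi$. If $|p-q|=1$, then $E_{pq}\,\xi_\Pi$ is the sum, with all signs positive, of the $\xi_{\Pi'}$ such that $\Pi'$ is obtained by moving one entry of $I_q\setminus I_p$ from row $q$ to row $p$.

Fix $k$. Let $V_r$ be the span of the $\xi_\Pi$ with $\Pi\in B(r,k)$, let
\[
N_r=\{v\in V_r\,|\,E_{pq}v=0\text{ for all }p\neq q\},
\]
and let $P_r$ be the orthogonal projection of $V_r$ onto $N_r$. Define $X$ by $X\xi_\Pi=x^\Pi\xi_\Pi$. The second lemma identifies our determinant with a trace.

\begin{lem}\label{trace}
We have $D_{r,k}(f)=\tr(XP_r)$.
\end{lem}

\pf The space $N_r$ is the orthogonal sum of its parts of fixed content, and $X$ is a scalar on each part. By Lemma \ref{invo}, it suffices to show that the dimension of each part equals the number of arrays in $FA(r,k)$ with that content. Define the height of an array to be $\sum_p\sum_{i\in I_p}p\,i$.

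We first prove that the dimension is at least this number. For a weakly increasing word $c$ of length $r$, let
\[
\omega_c=\sum_{c'}\xi_{1,c'_1}\xi_{2,c'_2}\cdots\xi_{r,c'_r},
\]
where $c'$ ranges over the distinct rearrangements of $c$. For $p\neq q$ we have $E_{pq}\,\omega_c=0$. Indeed, the terms with $c'_p=c'_q$ are sent to zero, and the images of the other terms cancel in pairs under the interchange of $c'_p$ and $c'_q$. By the rearrangement inequality, $c'=c$ gives the unique term of greatest height in $\omega_c$. Now let $\Pi\in FA(r,k)$, and multiply the elements $\omega_c$ over the $k$ columns $c$ of $\Pi$. The product lies in $N_r$, has the content of $\Pi$, and equals $\pm\xi_\Pi$ plus terms of smaller height. Hence these products are linearly independent.

For the opposite inequality, we show that every nonzero $v\in N_r$ has a nonzero coefficient at some array in $FA(r,k)$. Let $\Pi$ have the greatest height among the arrays occurring in $v$, and suppose that its rows $p$ and $p+1$ have a cutting position $m$. Put $d=|I_p\setminus I_{p+1}|=|I_{p+1}\setminus I_p|$ and
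\[
S=\{i\in I_p\setminus I_{p+1}\,|\,i>m\}\cup\{i\in I_{p+1}\setminus I_p\,|\,i\leq m\}.
\]
Since $m$ is a cutting position, we have $d\geq 1$ and $|S|=d+1$. Let $u$ be the sum of the $\xi_{\Pi'}$ over all arrays $\Pi'\in B(r,k)$ obtained from $\Pi$ by redistributing $S$ between the two rows. In $\Pi$, row $p+1$ holds the smallest elements of $S$. So every other $\Pi'$ has greater height than $\Pi$, and therefore $\langle u,v\rangle\neq0$.

On the other hand, the arrays obtained by distributing all $2d$ elements of the symmetric difference between the two rows, with no condition on the lengths, span a copy of the $\mathfrak{sl}_2$-module $(\R^2)^{\otimes 2d}$ under $E_{p,p+1}$ and $E_{p+1,p}$. The vector $u$ lies in the submodule
\[
U\cong\mathrm{Sym}^{d+1}(\R^2)\otimes(\R^2)^{\otimes(d-1)}
\]
of vectors symmetric in the elements of $S$. By the Clebsch--Gordan rule, $U$ has no nonzero invariant vector. The two operators are adjoint to each other, so they commute with the orthogonal projection onto $U$. Hence the projection of $v$ is invariant, and thus it is zero. This contradicts $\langle u,v\rangle\neq 0$, and so $\Pi\in FA(r,k)$.
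\qed

The third lemma shows that the passage from $P_{r-1}$ to $P_r$ requires exchanges between the last two rows only. Let $r\geq2$, let
\[
W=\{v\in V_r\,|\,E_{pq}v=0\text{ for all distinct }p,q<r\},
\]
and let $P'$ be the orthogonal projection of $V_r$ onto $W$. Separating off the generators of the last row identifies $V_r$ with $V_{r-1}\otimes V_1$, and $P'$ with $P_{r-1}\otimes 1$. This identification changes the basis vectors only by signs, so it does not affect diagonal matrix entries.

\begin{lem}\label{tworow}
We have $P_r=P'RP'$, where
\[
R=\sum_{d\geq0}(-1)^d\,\frac{r-1}{r-1+d}\cdot\frac{E_{r,r-1}^{\,d}\,E_{r-1,r}^{\,d}}{d!^2}.
\]
\end{lem}

\pf For $p<r$, write $E_p=E_{pr}$ and $F_p=E_{rp}$. The $E_p$ commute with each other, and so do the $F_p$. We use multi-indices $\alpha=(\alpha_1,\ldots,\alpha_{r-1})$, with unit vectors $\varepsilon_p$, and set
\[
T_d=\sum_{|\alpha|=d}\frac{F^\alpha E^\alpha}{\alpha!},\qquad Q=\sum_{d\geq0}\frac{(-1)^d}{(r)_d}\,T_d.
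\]
The last sum is finite. The operator $Q$ is a form of the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}. We check directly that
\begin{equation}\label{PQ}
P_rv=Qv\qquad\text{for } v\in W.
\end{equation}

Let $q<r$ and $|\alpha|=d\geq 1$. Moving $E_q$ to the right by means of \eqref{comm} gives
\[
E_qF^\alpha=F^\alpha E_q+\sum_{p<r}\alpha_pF^{\alpha-\varepsilon_p}(E_{qp}-\delta_{pq}E_{rr})-(d-1)\,\alpha_qF^{\alpha-\varepsilon_q}.
\]
For $v\in W$, we have $E_{qp}v=\delta_{pq}kv$ and $E_{rr}v=kv$, whence
\[
(E_{qp}-\delta_{pq}E_{rr})E^\alpha v=\alpha_pE^{\alpha-\varepsilon_p}E_qv+d\,\delta_{pq}E^\alpha v.
\]
Combining these two relations and summing over $\alpha$, we obtain
\begin{align*}
E_qT_dv&=T_dE_qv+\sum_{|\beta|=d-1}\Bigl(1+\sum_{p<r}(\beta_p+1)\Bigr)\frac{F^\beta E^\beta}{\beta!}E_qv\\[3pt]
&=T_dE_qv+(r+d-1)\,T_{d-1}E_qv.
\end{align*}
Since $(r)_d=(r)_{d-1}(r+d-1)$, the terms of $E_qQv$ cancel in pairs. So $E_qQv=0$. For $u\in V_r$, the relation $[E_q,F_q]=E_{qq}-E_{rr}$ yields $\|F_qu\|=\|E_qu\|$, and thus $F_qQv=0$ as well. Next, $d!\,T_d$ is the sum of $F_{p_1}\cdots F_{p_d}E_{p_1}\cdots E_{p_d}$ over all words $p_1\cdots p_d$ in $[r-1]$. By \eqref{comm}, this sum commutes with $E_{pq}$ for $p,q<r$. We conclude that $Qv\in N_r$. Finally, $v-Qv$ lies in the sum of the images of the $F_p$, which is orthogonal to $N_r$. This proves \eqref{PQ}. As $N_r\subseteq W$, it follows that $P_r=P'QP'$.

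Now let $u,v\in W$. Take distinct $p,q<r$ and a multi-index $\alpha$ with $\alpha_q>0$, and put $\beta=\alpha-\varepsilon_q+\varepsilon_p$. Then $E_{pq}E^\alpha u=\alpha_qE^\beta u$ and $E_{qp}E^\beta v=\beta_pE^\alpha v$. By adjointness,
\[
\alpha_q\langle E^\beta u,E^\beta v\rangle=\beta_p\langle E^\alpha u,E^\alpha v\rangle.
\]
Since $\beta!/\alpha!=\beta_p/\alpha_q$, the number $\langle E^\alpha u,E^\alpha v\rangle/\alpha!$ depends only on $|\alpha|$. There are $(r-1)_d/d!$ multi-indices with $|\alpha|=d$, so
\[
\langle u,T_dv\rangle=\frac{(r-1)_d}{d!^2}\,\langle u,F_{r-1}^dE_{r-1}^dv\rangle.
\]
Because $(r-1)_d/(r)_d=(r-1)/(r-1+d)$, we get $P'QP'=P'RP'$, as required.
\qed

We can now put the three lemmas together.

\medskip
\noindent
{\it Proof of Theorem \ref{chain}.} For a $k$-subset $I$ of $[n]$, let $Z_I$ be the orthogonal projection onto the span of the arrays in $B(r,k)$ whose last row is $I$. Set $\rho_r(I)=\tr(XZ_IP_r)$. Then $\rho_1(I)=x^I$, and Lemma \ref{trace} gives $D_{r,k}(f)=\sum_I\rho_r(I)$.

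Let $r=j+1\geq 2$. The operators $X$, $Z_I$ and $P'$ commute with each other. So Lemma \ref{tworow} yields
\[
\rho_{j+1}(I)=\tr(XZ_IP'RP')=\tr(XP'\,Z_IRZ_I).
\]
The operator $R$ preserves content and changes only the last two rows. Hence $Z_IRZ_I$ is diagonal. Consider an array whose last two rows are $J$ and $I$, and let $\ell=|I\setminus J|$. There are $\binom{\el}{d}$ ways to move $d$ entries from $I$ to $J$, so the diagonal entry of $R$ at this array is
\[
\sum_{d\geq0}(-1)^d\binom{\ell}{d}\frac{j}{j+d}=j\int_0^1s^{j-1}(1-s)^\ell\,ds=\binom{\ell+j}{j}^{-1}.
\]
It follows that
\[
\rho_{j+1}(I)=x^I\sum_{|J|=k}\binom{|I\setminus J|+j}{j}^{-1}\rho_j(J).
\]
Iterating this recurrence gives \eqref{chainformula}.
\qed

\section{Proof of Conjecture \ref{conjecture}}

In this section, we show that each step of the recurrence just obtained preserves stability, and we deduce Theorems \ref{main} and \ref{sharp}.

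A polynomial in several variables is stable if it does not vanish when all the variables have positive imaginary part. It is multi-affine if it has degree at most one in each variable. We use the following part of a theorem of Borcea and Br\"and\'en \cite{BB}. Let $L$ be a linear operator on multi-affine polynomials in $z_1,\ldots,z_n$. If the polynomial
\begin{equation}\label{symbol}
\sum_{J\subseteq[n]}L(z^J)\,w^{[n]\setminus J}
\end{equation}
is stable in the $2n$ variables $z_i$ and $w_i$, then $L$ sends every stable polynomial to a stable polynomial or to zero.

For a positive integer $j$, define $L_j$ by
\[
L_j(z^J)=(j+1)_{|J|}\sum_{I\subseteq [n],\ |I|=|J|}\binom{|I\setminus J|+j}{j}^{-1}z^I.
\]

\begin{thm}\label{stable}
The operator $L_j$ sends every stable multi-affine polynomial to a stable polynomial or to zero.
\end{thm}

We shall obtain the polynomial \eqref{symbol} for $L_j$ by applying a second-order flow to a product of Lorentzian quadratic forms in $2j$ additional variables. To control this flow, we need some facts on hyperbolic polynomials.

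A real homogeneous polynomial $H$ on $\R^N$ is hyperbolic with respect to $e\in\R^N$ if $H(e)\neq0$ and $s\mapsto H(y+se)$ has only real zeros for every $y\in\R^N$. It is strictly hyperbolic if, in addition, these zeros are simple whenever $y\notin\R e$. The hyperbolicity cone $\Lambda(H)$ is the set of $v\in\R^N$ such that all zeros of $s\mapsto H(v+se)$ are negative. We rely on two results.
\begin{itemize}
\item[(1)] (G\aa rding \cite{Gar}) The set $\Lambda(H)$ is an open convex cone containing $e$, and $H(y+\ii v)\neq0$ for all $y\in\R^N$ and $v\in\Lambda(H)$.
\item[(2)] (Nuij \cite{Nui}) Every hyperbolic polynomial is a limit of strictly hyperbolic polynomials of the same degree, with respect to the same $e$.
\end{itemize}
Among homogeneous polynomials of a fixed degree with $H(e)\neq0$, hyperbolicity is a closed condition. Strict hyperbolicity is an open condition, since it can be tested on the unit sphere of a complement of $\R e$.

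The next lemma is the maximum principle mentioned in the introduction. Here $\partial_v$ denotes the derivative in the direction $v$. For a single vector $g_1$, the operator in the lemma is a product of two directional derivatives, and the conclusion follows from the results of Lieb and Sokal \cite{LS}. We need arbitrarily many vectors.

\begin{lem}\label{heat}
Let $H$ be hyperbolic with respect to $e$, and let $g_1,\ldots,g_M\in\R^N$ be such that $e+\sum_l\eta_lg_l\in\Lambda(H)$ whenever $\sum_l\eta_l^2<1$. Then, for every $\tau\geq0$, the polynomial
\[
\exp\Bigl(-\tau\Bigl(\partial_e^2-\sum_{l=1}^M\partial_{g_l}^2\Bigr)\Bigr)H
\]
has no zero in $\R^N+\ii\Lambda(H)$.
\end{lem}

\pf Introduce one more variable $u$, and identify $\R^N$ with the hyperplane $u=0$ of $\R^{N+1}$. Then $H$ is hyperbolic on $\R^{N+1}$. Fix $0<\theta<1$, and set
\[
\square=\partial_e^2-\theta^2\sum_l\partial_{g_l}^2,\qquad K=\Bigl\{e+\sum_l\eta_lg_l\ \Big|\ \sum_l\eta_l^2\leq\theta^2\Bigr\}.
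\]
Let $H_0$ be a strictly hyperbolic polynomial on $\R^{N+1}$ of the same degree as $H$. By (2), we may take $H_0$ as close to $H$ as we wish. Since $K$ is a compact subset of $\Lambda(H)$, we may assume that $K\subseteq\Lambda(H_0)$. Put
\[
H_\tau=\exp(-\tau u^2\square)H_0.
\]
This polynomial is homogeneous, and it agrees with $H_0$ on the hyperplane $u=0$.

We claim that $H_\tau$ is strictly hyperbolic for all $\tau\geq0$. Suppose otherwise, and let $\tau_0>0$ be the first value for which this fails. Then $H_\tau$ is hyperbolic for $0\leq\tau\leq\tau_0$, and $K\subseteq\Lambda(H_{\tau_0})$. Moreover, there is a real point $y\notin\R e$ such that $s\mapsto H_{\tau_0}(y+se)$ has a zero of multiplicity $m\geq2$ at $s=0$. The point $y$ is not on the hyperplane $u=0$, so we may scale it to have $u=1$. Let
\[
G_\tau=\pm\,\partial_e^{m-2}H_\tau,\qquad G=G_{\tau_0},
\]
with the sign chosen so that
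\[
G(y)=\partial_eG(y)=0,\qquad \partial_e^2G(y)>0.
\]
We derive two estimates for the second derivatives of $G$ at $y$.

The first estimate comes from the cone. Let $v\in\Lambda(H_{\tau_0})$, and let $y'$ be real. By (1), the polynomial $s\mapsto H_{\tau_0}(y'+\ii v+se)$ has all its zeros in the open lower half-plane. By the Gauss--Lucas theorem, so do its derivatives. Hence $\partial_eG$ has no zero in $\R^{N+1}+\ii\Lambda(H_{\tau_0})$. It follows that $\partial_v\partial_eG(y)\neq0$. For if this derivative were zero, the implicit function theorem would give zeros of $\partial_eG$ of the form $y+\ii\epsilon v+O(\epsilon^2)e$, and their imaginary parts lie in the cone for small $\epsilon>0$. Since $K$ is connected and contains $e$, we see that $\partial_v\partial_eG(y)>0$ for all $v\in K$. In other words,
\begin{equation}\label{est1}
\theta^2\sum_l\bigl(\partial_{g_l}\partial_eG(y)\bigr)^2<\bigl(\partial_e^2G(y)\bigr)^2.
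\end{equation}

The second estimate comes from the reality of the zeros. Fix $l$. For $(\eta,\tau)$ near $(0,\tau_0)$, the function $s\mapsto G_\tau(y+\eta g_l+se)$ has a unique critical point near $s=0$. This point is a local minimum, and it depends smoothly on $(\eta,\tau)$. Let $\mu(\eta,\tau)$ be the value of the function there. For $\tau\leq\tau_0$, Rolle's theorem shows that the function is a polynomial with only real zeros, and such a polynomial has no positive strict local minimum. Thus
\[
\mu(\eta,\tau)\leq0=\mu(0,\tau_0)\qquad\text{for }\tau\leq\tau_0.
\]
Consequently, $\partial_\eta^2\mu\leq0$ and $\partial_\tau\mu\geq0$ at $(0,\tau_0)$. Since $\partial_\tau G_\tau=-\square G_\tau$ on the hyperplane $u=1$, these two inequalities read
\begin{equation}\label{est2}
\partial_{g_l}^2G(y)\leq\frac{\bigl(\partial_{g_l}\partial_eG(y)\bigr)^2}{\partial_e^2G(y)}\qquad\text{and}\qquad \square G(y)\leq0.
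\end{equation}

Combining \eqref{est2} with \eqref{est1}, we find that
\[
\partial_e^2G(y)\leq\theta^2\sum_l\partial_{g_l}^2G(y)\leq\theta^2\sum_l\frac{\bigl(\partial_{g_l}\partial_eG(y)\bigr)^2}{\partial_e^2G(y)}<\partial_e^2G(y).
\]
This contradiction proves the claim.

Now let $H_0$ tend to $H$, and then let $\theta$ tend to $1$. It follows that
\[
\exp\Bigl(-\tau u^2\Bigl(\partial_e^2-\sum_l\partial_{g_l}^2\Bigr)\Bigr)H
\]
is hyperbolic on $\R^{N+1}$. It agrees with $H$ on $u=0$, so its cone contains the cone of $H$ in $\R^N$. Applying (1) at real points with $u=1$ completes the proof.
\qed

The following lemma is the special case that we need.

\begin{lem}\label{kernel}
For every positive integer $j$, the polynomial
\[
S_j(z,w)=\sum_{m=0}^n(-1)^m(j+1)_m\sum_{|I|=|J|=m}\binom{|I\setminus J|+j}{j}^{-1}z^{[n]\setminus I}\,w^{[n]\setminus J}
\]
is stable.
\end{lem}

\pf Take $2j$ further variables $c=(c_1,\ldots,c_{2j})$, write $|c|^2=\sum_lc_l^2$, and let
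\[
H(z,w,c)=\prod_{i=1}^n\bigl(z_iw_i-|c|^2\bigr).
\]
Let $\mathbf 1=(1,\ldots,1)\in\R^n$ and $e=(\mathbf 1,\mathbf 1,0)$. The quadratic $(z_i+s)(w_i+s)-|c|^2$ in $s$ has discriminant $(z_i-w_i)^2+4|c|^2\geq0$. So $H$ is hyperbolic with respect to $e$, and $\Lambda(H)$ is given by the inequalities $z_i>0$, $w_i>0$ and $z_iw_i>|c|^2$.

Let $g_0=(\mathbf 1,-\mathbf 1,0)$, and let $g_1,\ldots,g_{2j}$ be the unit vectors of the variables $c_l$. At the point $e+\sum_{l=0}^{2j}\eta_lg_l$, we have $z_i=1+\eta_0$, $w_i=1-\eta_0$ and $z_iw_i-|c|^2=1-\sum_{l=0}^{2j}\eta_l^2$. Thus Lemma \ref{heat} applies. Writing $D_z=\sum_i\partial/\partial z_i$, $D_w=\sum_i\partial/\partial w_i$ and $\Delta=\sum_l\partial^2/\partial c_l^2$, we have
\[
\partial_e^2-\sum_{l=0}^{2j}\partial_{g_l}^2=4D_zD_w-\Delta.
\]
Take $\tau=1/4$ and set $c=0$. We conclude that
\begin{equation}\label{flow}
\exp(-D_zD_w)\exp(\Delta/4)\,H\,\big|_{c=0}
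\end{equation}
is stable in $z$ and $w$.

It remains to expand \eqref{flow}. Since $\Delta|c|^{2h}=4h(h+j-1)|c|^{2h-2}$, the value of $\exp(\Delta/4)|c|^{2h}$ at $c=0$ is $(j)_h$. Hence \eqref{flow} equals
\[
\exp(-D_zD_w)\sum_{C\subseteq[n]}(-1)^{|C|}(j)_{|C|}\,z^{[n]\setminus C}w^{[n]\setminus C}.
\]
Let $|I|=|J|=m$ and $|I\setminus J|=d$. The monomial $z^{[n]\setminus I}w^{[n]\setminus J}$ arises from the sets $C\subseteq I\cap J$. If $|C|=h$, then the operator $\exp(-D_zD_w)$ contributes the factor $(-1)^{m-h}(m-h)!$. By the Chu--Vandermonde identity, the coefficient of this monomial is $(-1)^m$ times
\[
\sum_h\binom{m-d}{h}(j)_h\,(m-h)!=d!\,(j+d+1)_{m-d}=(j+1)_m\binom{d+j}{j}^{-1}.
\]
No other monomials occur. So \eqref{flow} is $S_j(z,w)$.
\qed

\noindent
{\it Proof of Theorem \ref{stable}.} The map $z\mapsto-1/z$ preserves the upper half-plane. By Lemma \ref{kernel}, the polynomial
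\[
(-1)^nz_1\cdots z_n\,S_j(-1/z_1,\ldots,-1/z_n,w)=\sum_{|I|=|J|}(j+1)_{|J|}\binom{|I\setminus J|+j}{j}^{-1}z^Iw^{[n]\setminus J}
\]
is therefore stable. This is the polynomial \eqref{symbol} for $L=L_j$, and the theorem of Borcea and Br\"and\'en applies.
\qed

We are ready to prove the results stated in the introduction.

\medskip
\noindent
{\it Proof of Theorem \ref{main}.} The assertion is clear when $f$ is constant. Any other $f\in\PP$ is a limit of polynomials $a\prod_{i=1}^n(1+x_iz)$ with $n=\deg f$, $a>0$ and all $x_i>0$. Since $D_{r,k}$ is a homogeneous polynomial in the coefficients of $f$, and vanishes for $k>n$, we may assume that $f(z)=\prod_{i=1}^n(1+x_iz)$ with all $x_i>0$.

Define multi-affine polynomials by
\[
\Psi_1(z)=\prod_{i=1}^n(1+x_iz_i),\qquad \Psi_{j+1}(z)=(L_j\Psi_j)(x_1z_1,\ldots,x_nz_n).
\]
Each $\Psi_j$ has nonnegative coefficients and constant term $1$. The polynomial $\Psi_1$ is stable, and multiplying the variables by positive numbers preserves stability. By Theorem \ref{stable}, every $\Psi_j$ is stable. In particular, the real polynomial $\Psi_r(t,\ldots,t)$ has no zero in the upper half-plane, and so it belongs to $\PP$. On the other hand, Theorem \ref{chain} shows that
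\[
\Psi_r(t,\ldots,t)=\sum_{k\geq0}\Bigl(\,\prod_{j=1}^{r-1}(j+1)_k\Bigr)D_{r,k}(f)\,t^k.
\]
Since $(j+1)_k=(k+j)!/j!$, this is a positive multiple of the polynomial in \eqref{mainresult}.
\qed

\noindent
{\it Proof of Theorem \ref{sharp}.} Put $\lambda_k=\gamma_k/\prod_{j=1}^{r-1}(k+j)!$. If $(\lambda_k)$ is a multiplier sequence, then applying it to \eqref{mainresult} gives $\sum_k\gamma_kD_{r,k}(f)\,t^k\in\PP$.

Conversely, suppose that the weights $\gamma_k$ have the stated property, and let $f_n(z)=(1+z/n)^n$. For fixed $r$ and $k$, the proportion of arrays in $B(r,k)$ with pairwise disjoint rows tends to $1$ as $n\to\infty$. So Theorem \ref{chain} gives
\[
\lim_{n\to\infty}D_{r,k}(f_n)=\frac{1}{k!^{\,r}}\prod_{j=1}^{r-1}\binom{k+j}{j}^{-1}=\frac{1}{k!}\prod_{j=1}^{r-1}\frac{j!}{(k+j)!}.
\]
Let $\sum_kb_kt^k\in\PP$. By \eqref{schur}, the polynomial $\sum_kk!\,\gamma_kD_{r,k}(f_n)\,b_kt^k$ belongs to $\PP$, and its degree is bounded independently of $n$. Its limit is $1!\,2!\cdots(r-1)!\sum_k\lambda_kb_kt^k$. Hence $(\lambda_k)$ is a multiplier sequence.
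\qed

Finally, apply the multiplier sequences \eqref{laguerre} for $j=1,2,\ldots,r-1$ to the polynomial in \eqref{mainresult}. This removes all the factorials and proves Conjecture \ref{conjecture}.

\end{document}
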